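# Dimension-free Metropolis sampling on submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove dimension-free mixing bounds for Metropolis algorithms that take a Gaussian step in the tangent space of a submanifold and project back. For a Gaussian vector conditioned on a nonlinear constraint, the mixing time of tangent pCN is controlled by the curvature of the constraint, the Poincaré constant, and the logarithm of the rarity of the conditioning. For uniformly nondegenerate constraints, neither a Poincaré inequality nor a warm start has to be assumed. We obtain mesh-independent bounds for conditioned diffusions and mixing times on the shifted sphere. We also show that no algorithm can avoid some dependence on rarity. The main tool is an exact Fokker–Planck equation for the projected proposal.

## 1. Introduction

### 1.1 Previous results

For targets with a suitably regular density relative to a Gaussian measure, the preconditioned Crank–Nicolson algorithm (pCN) mixes at a dimension-independent rate [CRSW, HSV]. Conditioning on a nonlinear equation makes the target singular, and this theory no longer applies. Grafke [G] and Shkeir and Grafke [SG] state dimension-independent sampling on arbitrary manifolds as an unsolved problem. The closest results are these.

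- The projection samplers of [ZHG, LRS] are known to be reversible. Their use for conditioned diffusions is supported by experiments [GTB, G].
- On the sphere, [LRSS] proves dimension-independent spectral gaps for bounded perturbations of an angular Gaussian measure.
- [SG] introduces *tangent pCN* and proves scaling limits on a shifted sphere, leaving the mixing time open even there. It predicts mesh independence for conditioned diffusions with additive noise.
- On general manifolds, [TBPY] gives dimension-dependent mixing bounds for concentrated posteriors. The high-accuracy sampler of [GBM] uses Brownian-motion and heat-kernel oracles.

To my knowledge, no dimension-free mixing bound was known for a projection sampler on a general class of curved submanifolds.

### 1.2 The algorithm

We write $|\cdot|$ for the Euclidean norm of a vector and the **Hilbert–Schmidt norm** of a matrix or tensor, and $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. The standard Gaussian measure is $\gamma$, with density $\varphi$.

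Let $M\subset\mathbb R^d$ be a smooth, properly embedded submanifold without boundary, of codimension $k<d$. Its volume measure is $\sigma$ and its second fundamental form is $\mathrm{II}$. Let $P_x,Q_x$ be the orthogonal projections onto the tangent and normal spaces $T_x,N_x$. Gradients of functions on $M$ are intrinsic. The target is a probability measure
$$\pi(dx)=e^{-V(x)}\sigma(dx),\qquad V(x)=\tfrac\theta2|x|^2+\Phi(x),\qquad\theta\ge0,$$
with $\Phi$ smooth. Fix a smooth tangent vector field $\mu$ and a step size $h>0$. Put $\rho_t=e^{-\theta t/2}$ and $s_t=\int_0^t\rho_u^2\,du$, so that $\theta s_t=1-\rho_t^2$.

From $z\in M$, draw $\xi\sim\gamma$ and set
$$x^0=\rho_hz-\frac{s_h}{1+\rho_h}\mu(z)+\sqrt{s_h}\,P_z\xi .$$
A *root* is a point of $M\cap(x^0+N_z)$. A deterministic measurable *solver* receives $(z,x^0)$ and returns a root or fails. Given $z$, a point $x$ is a root only when $x^0=P_zx+\rho_hQ_zz$. Write $z\to x$ if the solver returns $x$ on that input.

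Let $J(z,x)=|\det(P_z:T_x\to T_z)|$, which is symmetric in $z,x$, and define
$$q_t(z,x)=\frac{J(z,x)}{(2\pi s_t)^{(d-k)/2}}\exp\Big(-\frac1{2s_t}\Big|P_z(x-\rho_tz)+\frac{s_t}{1+\rho_t}\mu(z)\Big|^2\Big).$$
By the area formula, for $g\ge0$,
$$\int_M g(x)\,q_h(z,x)\,\sigma(dx)=\mathbb E\sum_{\text{roots }x}g(x).\tag{1}$$

The returned root $x$ is rejected unless also $x\to z$. In that case it is accepted with the Metropolis probability. At stationarity, the accepted moves therefore have the symmetric flow
$$\mathcal A(dz,dx)=\min\{e^{-V(z)}q_h(z,x),\,e^{-V(x)}q_h(x,z)\}\,\mathbf 1_{z\to x}\mathbf 1_{x\to z}\,\sigma(dz)\sigma(dx).\tag{2}$$
The *lazy* chain attempts a step with probability $1/2$.

Tangent pCN is the case $\theta=1,\mu=0$. The random walk of [ZHG] is $\theta=0,\mu=0$, and constrained MALA [LRS] is $\theta=0,\mu=\nabla\Phi$.

A law is $w$-*warm* if it is at most $w\pi$. Let $C_P(\epsilon_0)$ be the least $\alpha$ such that
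$$\operatorname{Var}_\pi f\le\alpha\int|\nabla f|^2d\pi+\epsilon_0\qquad\text{for all smooth }f:M\to[0,1].$$
This is a weak Poincaré inequality [RW], and $C_P=C_P(0)$ is the Poincaré constant.

### 1.3 Conditioned Gaussians

Let $F:\mathbb R^d\to\mathbb R^k$ be smooth. Put $\Sigma=DF\,DF^{\top}$ and $DF^+=DF^\top\Sigma^{-1}$. For a regular value $y$ with $M=F^{-1}(y)$ nonempty, the law of $X\sim\gamma$ given $F(X)=y$ is
$$\pi(dx)=p_F(y)^{-1}\varphi(x)(\det\Sigma)^{-1/2}\sigma(dx).$$
The normalising constant $p_F(y)$ is the density of $F(X)$ at $y$. In this setting the solver is Newton's method for $F=y$ on $x^0+N_z$, started at $x^0$.

**Theorem 1.** *Suppose $|D^2F|\le L$ on $\mathbb R^d$, where $L\ge1$, and $\Sigma\succeq I$ on $M$. Let $\alpha\ge\max(1,C_P)$, $\varepsilon\in(0,1)$, and*
$$K=1+k\log(4L\sqrt k)+\log_+\frac1{p_F(y)},\qquad p=C_1\log\frac{2\alpha LKw}{\varepsilon}.$$
*Run lazy tangent pCN with $h=c/(L^2p(K+p))$ from a $w$-warm start. Its $\chi^2$-divergence from $\pi$ is at most $\varepsilon$ after*
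$$n\ge C_2\,\alpha L^2p^2(K+p)$$
*steps. The constants $c,C_1,C_2$ are universal.*

The mixing time is thus $\widetilde O(\alpha L^2K)$, with no dependence on $d$, even in the logarithms.

The next theorem assumes neither a Poincaré inequality nor a warm start. Let $\Psi(x)\in M$ be the time-one point of the Newton flow $\dot x_t=DF(x_t)^+(y-F(x))$, $x_0=x$.

**Theorem 2.** *Suppose $I\preceq\Sigma\preceq L^2I$ and $|D^2F|\le L$ on $\mathbb R^d$, and $\mathbb E|F(X)-y|\le L$. For every $\varepsilon\in(0,1)$ there are $h$ and $n$, depending only on $(k,L,\varepsilon)$, such that lazy tangent pCN started at $\Psi(X)$ is within $\varepsilon$ of $\pi$ in total variation after $n$ steps.*

### 1.4 Arbitrary submanifolds

Both theorems rest on a comparison with the stationary diffusion $Z$ on $M$ generated by $\mathcal L=\frac12(\Delta_M-\nabla V\cdot\nabla)$. Define the *Gaussian mean curvature*
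$$\mathbf H(x)=\operatorname{tr}\mathrm{II}_x+\theta Q_xx .$$
Fix $p\ge4$. With norms in $L^p(\pi)$ and $\mu$ regarded as a map into $\mathbb R^d$, put
$$A=\|\mathrm{II}\|_p,\qquad H=\|\mathbf H\|_p,\qquad G=\|\nabla\Phi-\mu\|_p+\|D\mu\|_p^{1/2}.$$

To measure the quality of the solver, fix $R>0$ and a Borel set $O\subset M$. Call a root $x$ *admissible* if $x\in O$, $|x-x^0|\le R$ and $|P_x-P_z|\le\frac12$. With $z\sim\pi$, let
$$\eta=\pi(O^c)+\mathbb E\,\#\{\text{admissible roots not returned}\}.$$
Finally, with $C$ a sufficiently large universal constant, set
$$\Lambda=pA+H+G,\qquad \Gamma=\theta+(pA+R^{-1})\Lambda+pG^2,\qquad\delta=(Ch\Gamma)^{p/4}+4\eta .$$

**Theorem 3.** *For every $M,\pi,\mu$ and solver as in §1.2:*

*(a) There is a measure $\nu\le\operatorname{Law}(Z_0,Z_h)$, of mass at least $1-\delta$, with $\mathcal A\ge\nu/2$. In particular, the stationary acceptance probability is at least $(1-\delta)/2$.*

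*(b) If $\alpha\ge\max(h,C_P(\epsilon_0))$, the law $\pi_n$ of the lazy chain from a $w$-warm start satisfies*
$$\chi^2(\pi_n\|\pi)\le w^2\Big(e^{-nh/(16\alpha)}+2\epsilon_0+\frac{2\alpha\delta}{h}\Big).$$

The curvature enters only through its moments, and no derivative of it appears. For $M=\mathbb R^d$, the theorem recovers the optimal $\sqrt d$ dependence of warm-started MALA [C21, WSC], up to logarithms.

Section 6 applies Theorem 3 to nondegenerate Wiener functionals and conditioned diffusions, including multiplicative noise. Section 7 gives mixing times on the sphere of [SG]. Section 8 contains two lower bounds.

**Scope.** Roots and the flow $\Psi$ are computed exactly. The step size depends on the desired accuracy, and the constants in Theorem 2 are not made explicit. We do not claim bounds uniform over starting points, which already fail on the sphere [SG].

## 2. Proof of Theorem 3(a)

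The idea of comparing a Metropolis proposal with a reversible diffusion is used in flat space in [C21]. Here the projected proposal and the diffusion have different local covariances, so Girsanov's theorem does not compare them directly. We realise $q_t$ as a solution of the forward equation of $\mathcal L$ plus a small explicit drift.

We may assume $h\Gamma\le1$, since otherwise $\delta\ge1$. Then $t/2\le s_t\le t$ for $t\le h$. Because $M$ is complete and $\pi$ is finite, $Z$ is nonexplosive and reversible [Gri]. Applying $\mathcal L$ to the coordinate functions gives
$$dZ_t=P_{Z_t}dW_t-\tfrac\theta2Z_t\,dt+\tfrac12(\mathbf H-\nabla\Phi)(Z_t)\,dt,\tag{3}$$
where $W$ is a Brownian motion in $\mathbb R^d$. We use the following standard consequence of Itô's formula and Doob's inequality. For adapted matrix-valued $B$ of any size and $p\ge2$,
$$\Big\|\sup_{u\le t}\Big|\int_0^uB\,dW\Big|\Big\|_p\le2\sqrt p\Big(\int_0^t\|B_u\|_p^2\,du\Big)^{1/2}.\tag{4}$$

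**Lemma 1** (Lyons–Zheng decomposition [LZ]). *For smooth $f:M\to\mathbb R^m$,*
$$\Big\|\sup_{u\le t}|f(Z_u)-f(Z_0)|\Big\|_p\le3\sqrt{pt}\,\|Df\|_{L^p(\pi)}.$$

*Proof.* Let $\mathcal M_u=f(Z_u)-f(Z_0)-\int_0^u\mathcal Lf(Z_v)\,dv$. Let $\widehat{\mathcal M}$ be the same functional of the reversed path $(Z_{t-u})_{u\le t}$, which has the same law. Then
$$2\big(f(Z_u)-f(Z_0)\big)=\mathcal M_u-\widehat{\mathcal M}_t+\widehat{\mathcal M}_{t-u}.$$
Apply (4) to each term. ∎

### Step 1. Residuals along the diffusion

For $z,x\in M$ and $t\le h$, define
$$\omega=|P_x-P_z|,\quad r=Q_z(x-\rho_tz),\quad\bar r=Q_x(z-\rho_tx),\quad e=\nabla\Phi(x)-\mu(z).$$
Note that $|Q_zP_x|$ and $|P_zQ_x|$ are at most $\omega$. A subscript $t$ denotes evaluation at $(z,x)=(Z_0,Z_t)$. We claim that
$$\Big\|\sup_{u\le t}\omega_u\Big\|_p\le C\sqrt{pt}\,A,\qquad\|e_t\|_p\le CG,\qquad\|r_t\|_p=\|\bar r_t\|_p\le Ct\Lambda.\tag{5}$$

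The first bound is Lemma 1 for $x\mapsto P_x$, since $|DP|=\sqrt2\,|\mathrm{II}|$. Lemma 1 for $\mu$ gives $\|e_t\|_p\le G+3\sqrt{ph}\,G^2\le4G$. For the third bound, solve (3) and use $Q_{Z_0}\mu(Z_0)=0$:
$$r_t=\int_0^t\rho_{t-u}\,Q_{Z_0}\Big(P_{Z_u}dW_u+\tfrac12\big(\mathbf H(Z_u)-e_u\big)du\Big).$$
By (4) and the first bound, the stochastic integral has $L^p$ norm at most $CptA$. The remaining term has norm at most $Ct(H+G)$. By reversibility, $\bar r_t$ has the same law as $r_t$.

### Step 2. An exact equation for the proposal

Fix $z$ and let $U=\{x\in M:\omega<\frac12\}$.

**Lemma 2.** *On $(0,h]\times U$, the function $q=q_t(z,\cdot)$ is positive and solves*
$$\partial_tq=\tfrac12\operatorname{div}(\nabla q+q\nabla V)-\operatorname{div}(q\,b),\tag{6}$$
*where $b$ is a smooth tangent vector field with*
$$|b|\le\omega\Big(\frac{|r|+|\bar r|}{s_t}+|\mathrm{II}_x|\Big)+|e|.\tag{7}$$

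*Proof.* Abbreviate $\rho=\rho_t$, $s=s_t$ and $\mu=\mu(z)$. For $x\in U$ and $v\in T_x$ we have $|P_zv|\ge|v|/2$. So $P_z:U\to T_z$ is a local diffeomorphism. The oblique projection $\Pi=(P_z|_{T_x})^{-1}P_z$ satisfies $\Pi P_x=P_x$ and $|\Pi Q_x|\le2\omega$. Put
$$Y=x-\rho z+\frac{s}{1+\rho}\mu,\qquad \Xi=\frac Ys-\theta x-\mu=-\frac\rho s(z-\rho x)-\frac{\rho}{1+\rho}\mu .$$

The measure $q\,d\sigma$ is the pull-back under $P_z$ of the law at time $t$ of the flat process
$$dy=-\tfrac12(\theta y+\mu)\,dt+P_z\,dW,\qquad y_0=P_zz .$$
The Gaussian density of this process solves a continuity equation whose velocity at $y=P_zx$ is $\frac12P_z\Xi$. Continuity equations are invariant under changes of coordinates. Hence $\partial_tq=-\frac12\operatorname{div}(q\,\Pi\Xi)$, which is (6) with
$$2b=\Pi\Xi+\nabla\log q+\nabla V.$$

Since $P_zY=Y-r$,
$$\begin{aligned}\nabla\log q+\nabla V&=-\tfrac1sP_x(Y-r)+\nabla\log J+\theta P_xx+\nabla\Phi\\&=-P_x\Xi+\tfrac1sP_xr+\nabla\log J+P_xe .\end{aligned}$$
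Also $\Pi\Xi-P_x\Xi=\Pi Q_x\Xi$, and $Q_x\Xi=-\frac\rho s\bar r+\frac\rho{1+\rho}Q_xe$. The large tangential terms therefore cancel, leaving
$$2b=\frac{P_xr-\rho\,\Pi\bar r}{s}+\nabla\log J+\Big(P_x+\frac\rho{1+\rho}\Pi Q_x\Big)e .$$

Differentiate $J$ in a direction $v$, using a parallel orthonormal frame $(v_i)$ of $T_x$. This gives $\partial_v\log J=\sum_i\langle v_i,\Pi\,\mathrm{II}(v,v_i)\rangle$, so $|\nabla\log J|\le2\omega|\mathrm{II}|$. Together with $|P_xr|\le\omega|r|$ and $|\Pi\bar r|\le2\omega|\bar r|$, this proves (7). ∎

### Step 3. The drift is small along the diffusion

Take $z=Z_0$. Let $\hat b_t=b_t(Z_t)$ when $Z_t\in U$, and $\hat b_t=0$ otherwise. By (5), (7) and Hölder's inequality, $\|\hat b_t\|_{p/2}\le C(\sqrt{ph}\,A\Lambda+G)$. Hence
$$p\int_0^h\|\hat b_t\|_{p/2}^2\,dt\le C\big((phA\Lambda)^2+phG^2\big)\le Ch\Gamma.$$
Let $\mathcal G$ be the event that
$$\sup_{t\le h}\omega_t<\tfrac12,\qquad|r_h|\le R,\qquad\sup_{t\le h}\Big|\int_0^t\hat b\cdot dW\Big|\le\tfrac14,\qquad\int_0^h|\hat b|^2dt\le\tfrac14.$$
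Apply Markov's inequality to these four quantities with exponents $p,p,p/2,p/4$. Using (4), (5) and Minkowski's inequality, we get
$$\mathbb P(\mathcal G^c)\le(Ch\Gamma)^{p/4}.\tag{8}$$

### Step 4. Change of measure

We show that for each starting point $z$ and Borel set $E\subset M$,
$$\mathbb P_z(\mathcal G,\ Z_h\in E)\le2\int_Eq_h(z,x)\,\sigma(dx).\tag{9}$$
Fix $t_0\in(0,h)$ and set $\mathcal E=\exp(\int_{t_0}^h\hat b\cdot dW-\frac12\int_{t_0}^h|\hat b|^2dt)$. On $\mathcal G$ we have $\mathcal E\ge e^{-5/8}>\frac12$.

Let $D\Subset U$ be open with smooth boundary, and let $0\le f\in C_c^\infty(D)$. Let $\phi\ge0$ solve
$$(\partial_t+\mathcal L+b\cdot\nabla)\phi=0\ \text{ on }[t_0,h]\times D,\qquad\phi_h=f,\qquad\phi|_{\partial D}=0 .$$
The coefficients are smooth and bounded there. By (6) and Green's formula, with $\partial_{\mathbf n}$ the outward derivative,
$$\frac d{dt}\int_D\phi\,q\,d\sigma=-\frac12\int_{\partial D}q\,\partial_{\mathbf n}\phi\ge0 .$$
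Thus $\int\phi_{t_0}q_{t_0}\le\int fq_h$. By Girsanov's theorem, $\phi_{t_0}(x)$ is the expectation of $\mathcal Ef(Z_h)$ over paths that start from $Z_{t_0}=x$ and stay in $D$. Exhausting $U$ by such sets $D$ gives
$$\int_Uq_{t_0}(z,x)\,\mathbb E\big[\mathcal E;\ Z_{[t_0,h]}\subset U,\ Z_h\in E\,\big|\,Z_{t_0}=x\big]\,\sigma(dx)\le\int_Eq_h\,d\sigma .$$

Let $\kappa_t(z,\cdot)$ be the transition density of $Z$ with respect to $\sigma$. The Markov property at $t_0$ now yields
$$\mathbb P_z(\mathcal G,\ Z_h\in E)\le\int(\kappa_{t_0}-q_{t_0})_+\,d\sigma+2\int_Eq_h\,d\sigma .$$
As $t\to0$, both $\kappa_t$ and $q_t$ equal $(1+o(1))(2\pi t)^{-(d-k)/2}e^{-|x-z|^2/2t}$, uniformly on $|x-z|\le m\sqrt t$ for each fixed $m$. For $q_t$ this is immediate, and for $\kappa_t$ it is the usual short-time asymptotic [Mo]. So the first integral tends to zero with $t_0$, which proves (9). This limit is taken at fixed $M$ and $z$ and contributes no constant.

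### Step 5. The solver and the Metropolis filter

Let $\nu'$ be the sub-probability law of $(Z_0,Z_h)$ on the event $\mathcal G\cap\{Z_0\to Z_h\}$. On $\mathcal G\cap\{Z_h\in O\}$, the point $Z_h$ is an admissible root for its input, because $x-x^0=r$. By (9) and (1),
$$\mathbb P(\mathcal G,\ Z_0\not\to Z_h)\le2\eta.$$
By (8), after enlarging $C$, the measure $\nu'$ has mass at least $1-\delta/2$. By (9),
$$\nu'(dz,dx)\le2\,\pi(dz)\,q_h(z,x)\mathbf 1_{z\to x}\,\sigma(dx).$$

Both $\nu'$ and its transpose are dominated by the symmetric probability measure $\operatorname{Law}(Z_0,Z_h)$. Their minimum $\nu$ therefore has mass at least $1-\delta$. By (2), $\nu\le2\mathcal A$. ∎

## 3. Proof of Theorem 3(b)

Let $f:M\to[0,1]$ be measurable. Put
$$v(t)=\operatorname{Var}_\pi(e^{t\mathcal L}f),\qquad\mathcal D_t=\tfrac12\mathbb E\big(f(Z_t)-f(Z_0)\big)^2=v(0)-v(t/2).$$
The weak Poincaré inequality gives $v'\le-(v-\epsilon_0)/\alpha$, so $\mathcal D_{2\alpha}\ge\frac12\operatorname{Var}_\pi f-\epsilon_0$. By the spectral theorem $t\mapsto\mathcal D_t$ is concave, so $\mathcal D_h\ge\frac h{2\alpha}\mathcal D_{2\alpha}$. For the lazy kernel $\mathsf P$, part (a) then gives
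$$\langle f,(I-\mathsf P)f\rangle_\pi\ge\frac{\mathcal D_h}4-\frac\delta8\ge\frac h{16\alpha}\Big(\operatorname{Var}_\pi f-2\epsilon_0-\frac{2\alpha\delta}h\Big).$$
Since $0\preceq\mathsf P\preceq I$, the left side is at most $\operatorname{Var}_\pi f-\operatorname{Var}_\pi\mathsf Pf$. Iterate from $f=w^{-1}d\pi_0/d\pi$, and use $\chi^2(\pi_n\|\pi)=w^2\operatorname{Var}_\pi\mathsf P^nf$. ∎

## 4. Proof of Theorem 1

For a conditioned Gaussian we have $\theta=1$, $\mu=0$ and $\Phi=\frac12\log\det\Sigma+\text{const}$. Differentiation gives
$$\begin{gathered}\mathrm{II}=-DF^+D^2F|_{T_x\times T_x},\qquad|\nabla\Phi|\le|DF^+|\,|D^2F|,\\ \mathbf H=-DF^+\big(\Delta F-DF\,x-\operatorname{tr}_{N_x}D^2F\big).\end{gathered}\tag{10}$$

**Lemma 3** (Newton's method). *Suppose $|D^2F|\le S$ on the ball of radius $2R$ about $x^0$ in $x^0+N_z$. Let $x$ be an admissible root with $\|DF(x)^+\|_{\rm op}\le\lambda$. Then every other root in that ball is at distance at least $1/(\lambda S)$ from $x$. If $\lambda SR\le\frac14$, Newton's method converges quadratically to $x$.*

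*Proof.* For $u\in N_z$ we have $|Q_xu|\ge|u|/2$, so $|DF(x)u|\ge|u|/(2\lambda)$. If $x+u$ is another root in the ball, Taylor's formula gives $|DF(x)u|\le S|u|^2/2$. This proves the first claim.

Now let $\lambda SR\le\frac14$ and $|u|\le R$. The least singular value of $DF(x+u)|_{N_z}$ is at least $1/(4\lambda)$. A Newton step thus turns the error $u$ into an error of size at most $2\lambda S|u|^2\le|u|/2$. ∎

Each of the two terms in $\mathbf H$ can be of order $\sqrt d$. The next lemma shows that they must cancel unless the conditioning is very rare.

**Lemma 4.** *Under the hypotheses of Theorem 1, with $K_0=1+k\log(4L\sqrt k)$,*
$$\int_Me^{|\mathbf H|/(4L)}\varphi\,d\sigma\le e^{K_0}.$$

*Proof.* For $x,x'\in M$, Taylor's formula gives
$$|Q_x(x'-x)|\le|DF(x)(x'-x)|\le\tfrac L2|x'-x|^2.$$
It follows that $(x,u)\mapsto x+u$ is injective on $\{u\in N_x,\ |u|\le\frac1{2L}\}$. Indeed, $x+u=x'+u'$ implies $|x-x'|^2=\langle x-x',u'-u\rangle\le\frac12|x-x'|^2$.

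The Jacobian of this map is $\det(I-S_u)$, where $S_u=\langle\mathrm{II},u\rangle$ and $|S_u|\le\frac12$. The inequality $\log(1-a)\ge-a-a^2$ for $|a|\le\frac12$ gives $\det(I-S_u)\ge e^{-\operatorname{tr}S_u-1/4}$. Since the tube has Gaussian measure at most one,
$$1\ge\int_M\varphi(x)\int_{u\in N_x,\ |u|\le1/(2L)}e^{-\langle u,\mathbf H(x)\rangle-3/8}\,du\,\sigma(dx).$$
Restrict $u$ to the ball of radius $\frac1{8L}$ centred at $-\frac3{8L}\mathbf H/|\mathbf H|$, choosing any direction if $\mathbf H=0$. On this ball $-\langle u,\mathbf H\rangle\ge|\mathbf H|/(4L)$, and its volume is at least $(4L\sqrt k)^{-k}$. ∎

*Proof of Theorem 1.* Since $\det\Sigma\ge1$, Lemma 4 gives $\mathbb E_\pi e^{|\mathbf H|/(4L)}\le e^K$. Hence $H\le4L(K+p)$. By (10), $A\le L$ and $G\le\sqrt kL$. By Lemma 3, $\eta=0$ for $R=1/(4L)$ and $O=M$. Thus $\Gamma\le CL^2p(K+p)$. For a small universal $c$ and every $p\ge4$, we obtain
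$$h=\frac c{L^2p(K+p)}\quad\Longrightarrow\quad\delta\le e^{-p}.\tag{11}$$
The stated choice of $p$ makes $2\alpha w^2e^{-p}/h\le\varepsilon/2$. Apply Theorem 3(b) with $\epsilon_0=0$ and $n\ge16\alpha p/h$. ∎

## 5. Proof of Theorem 2

Take $y=0$. In this section, constants depend only on $k$, $L$ and any displayed subscripts. We show that the Newton flow supplies both a warm start and a uniform weak Poincaré inequality.

For $a\in\mathbb R^k$, let $\phi_a$ be the time-one flow of $Y_a=DF^+a$. We have $|Y_a|\le|a|$, and differentiating the pseudo-inverse gives $|DY_a|\le2L|a|$. Also $F\circ\phi_a=F+a$ and $\Psi(x)=\phi_{-F(x)}(x)$.

Thus $(a,z)\mapsto\phi_a(z)$ is a diffeomorphism from $\mathbb R^k\times M$ to $\mathbb R^d$, with inverse $(F,\Psi)$. By Gronwall's inequality,
$$\|D\phi_a\|_{\rm op}\le e^{2L|a|},\qquad\|D\Psi\|_{\rm op}\le2Le^{2L|F|}.\tag{12}$$
In these coordinates the coarea formula reads $\gamma=da\,m_a(dz)$. Here $m_a$ is the pull-back to $M$ of the measure $\varphi(\det\Sigma)^{-1/2}\sigma$ on $F^{-1}(a)$. In particular $m_0=p_F(0)\pi$.

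**Lemma 5.** *For Borel $E\subset M$, with $\beta=e^{-4L|a|}$,*
$$m_a(E)\le C\,m_0(E)^\beta,\qquad m_0(E)\le C\,m_a(E)^\beta .$$

*Proof.* This is a level-set version of Cruzeiro's estimate for flows [Cr]. By inner regularity we may take $E$ compact and of positive volume. Put $m(t)=m_{ta}(E)$.

The flow of $Y_a$ translates $F$, and translations preserve Lebesgue measure on $\mathbb R^k$. Liouville's formula therefore gives
$$m'(t)=\int_E\big(\operatorname{div}Y_a-\langle x,Y_a\rangle\big)\circ\phi_{ta}\;dm_{ta}.$$
The field $Y_a$ is normal to the level sets, so its tangential divergence is $-\langle Y_a,\operatorname{tr}\mathrm{II}\rangle$. Hence the integrand is at most $|a|(|\mathbf H|+2\sqrt kL)$ in absolute value.

Apply Lemma 4 on the level $ta$, together with Jensen's inequality on $E$. With $C_0=e^{K_0+\sqrt k}$, this gives
$$|m'|\le4L|a|\;m\log(C_0/m).$$
So $\log\log(C_0/m(t))$ is $4L|a|$-Lipschitz in $t$, which proves both bounds. ∎

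**The density.** Since $\gamma(|F|\le2L)\ge\frac12$, some $a$ with $|a|\le2L$ has $m_a(M)\ge c$. Lemmas 4 and 5 give $c\le p_F(0)\le C$. In particular $K\le C$.

**The initial law.** The law $\pi_0=\int m_a\,da$ of $\Psi(X)$ satisfies
$$\pi_0(E)\le L/\ell+C_\ell\,\pi(E)^{c_\ell}\qquad\text{for every }\ell>0.$$
Take $E=\{d\pi_0/d\pi>w/2\}$, which has $\pi(E)\le2/w$. For suitable $\ell$ and $w=w(k,L,\varepsilon)$ we get $\pi_0(E)\le\varepsilon/2$. Conditioning on $E^c$ shows that $\pi_0$ is within $\varepsilon/2$ of a $w$-warm law.

**Lemma 6.** *For each $\epsilon_0>0$, $C_P(\epsilon_0)$ is bounded in terms of $(k,L,\epsilon_0)$.*

*Proof.* Consider any sequence of maps $F$ satisfying the hypotheses, in any dimensions. Let $f:M\to[0,1]$ be smooth functions with $\int|\nabla f|^2dm_0\le\zeta$, where $\zeta\downarrow0$. It suffices to show that $\operatorname{Var}_\pi f\to0$. Transport to distant levels loses integrability, so we first replace $f$ by a function with a bounded gradient.

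*Regularisation.* Let $\ell_0=1/(16L)$. For $|a|\le\ell_0$, Lemma 5 gives $m_a(E)\le Cm_0(E)^{3/4}$. Therefore
$$\int|\nabla f|\,dm_a\le C\int_0^\infty\min(1,\zeta/u^2)^{3/4}du\le C\sqrt\zeta .$$
Let $\chi$ be a smooth cutoff equal to one on $|a|\le\ell_0/2$ and supported in $|a|\le\ell_0$. Put $g=\chi(F)\,f\circ\Psi$. By (12),
$$|\nabla g|\le g_1+C\mathbf 1_{|F|\ge\ell_0/2},\qquad\int g_1\,d\gamma\le C\sqrt\zeta.$$

Let $\mathsf T_tg(x)=\mathbb E\,g(e^{-t/2}x+\sqrt{1-e^{-t}}X)$ be the Ornstein–Uhlenbeck semigroup. Set $\tilde g=\mathsf T_tg$ with $t=1/\log(1/\zeta)$. We use the standard dimension-free bounds [L]
$$|\nabla\tilde g|\le Ct^{-1/2},\qquad|\nabla\tilde g|\le\mathsf T_t|\nabla g|,\qquad\|\tilde g-g\|_{L^1(\gamma)}\le C\sqrt t\,\|\nabla g\|_{L^1(\gamma)}.$$
Apply Lemma 1 to $F$ on $\mathbb R^d$ with $p=c/t$. It shows that the stationary Ornstein–Uhlenbeck process changes $F$ by $\ell_0/4$ in time $t$ with probability at most $e^{-c/t}$. Consequently
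$$\int_{|F|\le\ell_0/4}|\nabla\tilde g|\,d\gamma\le C\zeta^c.$$
By Markov's inequality there is a level $a_0$ with $|a_0|\le\ell_0/4$ such that $\tilde f=\tilde g\circ\phi_{a_0}|_M$ satisfies
$$|\nabla\tilde f|^2\le C\log(1/\zeta),\qquad\int|\nabla\tilde f|\,dm_{a_0}\le C\zeta^c,\qquad\int|\tilde f-f|\,dm_{a_0}\to0 .$$

*Transport.* Fix $\ell\ge1$. The set $\{|\nabla\tilde f|>\zeta^{c/2}\}$ has $m_{a_0}$-measure at most $C\zeta^{c/2}$. By Lemma 5, its $m_a$-measure is at most $C_\ell\zeta^{c_\ell}$ for all $|a|\le\ell+1$. This power of $\zeta$ beats the logarithmic gradient bound, so $\int|\nabla\tilde f|^2dm_a\to0$ uniformly over those $a$.

Let $\chi_\ell$ be a 1-Lipschitz cutoff equal to one on $|a|\le\ell$ and zero on $|a|\ge\ell+1$. Put $u=\chi_\ell(F)\,\tilde f\circ\Psi$. The Gaussian Poincaré inequality and (12) give
$$\operatorname{Var}_\gamma u\le o(1)+C\gamma(|F|\ge\ell)\le o(1)+C/\ell .$$
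Let $\ell\to\infty$ sufficiently slowly. We obtain constants $\bar u$ and levels $|a_1|\le1$ with $\int|\tilde f-\bar u|^2dm_{a_1}\to0$.

By Lemma 5, convergence in $m_{a_0}$-measure or $m_{a_1}$-measure implies convergence in $\pi$-probability. Thus $f-\bar u\to0$ in $\pi$-probability, and $\operatorname{Var}_\pi f\to0$. ∎

To finish the proof of Theorem 2, take $w$ as above and $\epsilon_0=\varepsilon^2/(8w^2)$. Take $\alpha\ge1$ from Lemma 6. Choose $p$ in (11), and then $n$, so large that Theorem 3(b) gives $\chi^2\le\varepsilon^2$ from the warm law. This bounds its total variation error by $\varepsilon/2$. All choices depend only on $(k,L,\varepsilon)$. ∎

## 6. Wiener functionals and conditioned diffusions

Pointwise bounds on $F$ generally fail for multiplicative noise. The usual hypotheses of Malliavin calculus are enough for Theorem 3.

**Theorem 4.** *Fix $k$. Consider a family of pairs $(F,y)$, in arbitrary dimensions, with $F$ smooth and $y$ a regular value. Suppose that $\inf p_F(y)>0$ and that, for all $j\ge0$ and $q<\infty$,*
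$$\sup\|D^jF\|_{L^q(\gamma)}<\infty,\qquad\sup\|(\det\Sigma)^{-1}\|_{L^q(\gamma)}<\infty.$$
*Then for every $m$ there is $C_m$ such that, throughout the family and for all $h\le1$, both conclusions of Theorem 3 hold for tangent pCN with $\delta=C_mh^m$.*

So a fixed step size gives acceptance probability at least $1/3$ throughout the family. The warm-start mixing time is uniformly bounded whenever the weak Poincaré constants are.

*Proof.* Write $\|\cdot\|_{j,q}$ for Gaussian Sobolev norms. Suppose $g$ has all these norms finite. Malliavin integration by parts [N, §2.1] shows that the image of $g\gamma$ under $F$ has density at most $C\|g\|_{k,2}$, with $C$ uniform over the family. If also $g\ge0$ is continuous on $\{\det\Sigma>0\}$, then
$$\textstyle\int g\,d\pi\le C\|g\|_{k,2}.\tag{13}$$
Indeed, the coarea formula bounds the unnormalised integral on almost every level. To reach the level $y$, insert a continuous cutoff compactly supported in $\{\det\Sigma>0\}$, use continuity in the level, and remove the cutoff.

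By Meyer's inequalities [N, §1.5], $\Delta F-DF\,x$ has uniformly bounded Sobolev norms. So does $|DF^+|^2=\operatorname{tr}\Sigma^{-1}$. Apply (13) to the powers of
$$|DF^+|^2\big(1+|D^2F|^2+|\Delta F-DF\,x|^2\big).$$
By (10), this bounds $A$, $H$, $G$ and $\|DF^+\|_{L^p(\pi)}$ uniformly, for every $p$.

Take $R=\sqrt{s_h}$, $\lambda=h^{-1/4}$ and $O=\{\|DF^+\|_{\rm op}\le\lambda\}$. Then $h\Gamma\le C_p\sqrt h$ and $\pi(O^c)\le C_qh^{q/4}$.

Let $S$ be the supremum of $|D^2F|$ on the ball in Lemma 3, and let $q>k$ be even. By that lemma and a packing bound, the number of missed admissible roots is at most
$$(1+2\lambda SR)^k\,\mathbf 1_{\lambda SR>1/4}\le C_q\,h^{q/4}S^q.$$
Apply Morrey's inequality to $u\mapsto|D^2F(x^0+Ru)|$ on the $k$-dimensional ball $\{u\in N_z:|u|\le2\}$. The standard Gaussian density is bounded below on that ball. Given $z$, the vector $Q_z\xi$ is independent of $x^0$, and $x^0+RQ_z\xi=\rho_hz+\sqrt{s_h}\,\xi$. Hence
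$$\mathbb ES^q\le C_q\int\mathsf T_h\big(|D^2F|^q+|D^3F|^q\big)\,d\pi\le C_q'.$$
The last step uses (13) and the fact that $\mathsf T_h$ contracts Sobolev norms. Thus $\delta\le C_ph^{p/8}+C_qh^{q/4}$, with $p$ and $q$ as large as we like. ∎

Now consider the Euler scheme in $\mathbb R^k$ with mesh $\tau=T/N$ and fixed $X_0$:
$$X_j=X_{j-1}+\tau\,\mathsf b(X_{j-1})+\sqrt\tau\,\varsigma(X_{j-1})\,\xi_j,\qquad1\le j\le N.$$
It is a function of $d=kN$ standard Gaussian variables.

**Corollary 5.** *Fix $T$ and $y$, and let the coefficients be smooth.*

*(a) Suppose $\mathsf b$, $\varsigma$ and all their derivatives are bounded, and $\varsigma\varsigma^\top\succeq cI$. Then Theorem 4 applies to the bridge constraints $X_N=y$, $N\ge2$.*

*(b) Suppose $\varsigma$ is constant and invertible, and $D\mathsf b,D^2\mathsf b$ are bounded. Then the conclusion of Theorem 2 holds for $X_N=y$, with $h$ and $n$ independent of the mesh, for all large $N$. If $k=1$, it also holds for the integral constraint $\tau\sum_{j=1}^Nf(X_j)=y$, where $f$ is smooth, $0<c\le f'\le C$ and $|f''|\le C$.*

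*Proof.* (a) Uniform Sobolev bounds for the Euler scheme are standard [BT]. Its density is bounded below by a Gaussian density independent of $N$ [LM, Theorem 2.1]. It remains to bound $\Sigma^{-1}$.

Let $J_j=\partial X_N/\partial X_j$. Then $\Sigma\succeq c\tau\sum_jJ_jJ_j^\top$. Since $J_N=I$, we have $\Sigma\succeq c\tau I$ everywhere, so every value is regular. The Burkholder and Gronwall inequalities give $\|J_j-I\|_q\le C_q\sqrt{(N-j)\tau}$. For $1\le l\le N$,
$$\lambda_{\min}(\Sigma)\ge c\,l\tau\Big(\frac12-\frac1l\sum_{j>N-l}|J_j-I|^2\Big).$$
So $\mathbb P(\lambda_{\min}(\Sigma)<cl\tau/4)\le C_q(l\tau)^q$. Together with $\lambda_{\min}(\Sigma)\ge c\tau$, this bounds all inverse moments uniformly.

(b) For small $\tau$, the matrices $\partial X_l/\partial X_j$, $j\le l$, and their inverses are uniformly bounded. Hence $cI\preceq\Sigma\preceq CI$ for $F=X_N$. Gronwall's inequality gives $\mathbb E|X_l|\le C$ and $|\partial^2X_l/\partial\xi_i\partial\xi_j|\le C\tau$. There are $N^2$ such blocks, so $|D^2X_l|\le CT$.

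For the integral constraint the same upper bounds hold. The factors $\partial X_l/\partial X_j$ are positive, so $|\partial F/\partial\xi_j|\ge c\sqrt\tau\,(N-j+1)\tau$ and $|DF|\ge c$. In each case a fixed multiple of $F$ satisfies the hypotheses of Theorem 2. ∎

Part (b) proves the prediction of [SG] for this class of equations. The cubic drift in their experiment lies outside these coefficient assumptions.

## 7. The shifted sphere

Let $M$ be the sphere with centre $o$, where $|o|=a_1\sqrt d$, and radius $\mathsf r=a_2\sqrt d$. Here $a_1,a_2>0$ are fixed and $d\ge4$. The target is $\pi\propto\varphi\,\sigma$. As in [SG], the solver returns the root in the hemisphere centred at the current point.

Let $t$ be the cosine of the angle between $x-o$ and $o$. Its density is proportional to $(1-t^2)^{(d-3)/2}e^{-a_1a_2dt}$. Define $t_*\in(-1,0)$ by $-t_*/(1-t_*^2)=a_1a_2$. The variable $\sqrt d\,(t-t_*)$ is sub-Gaussian uniformly in $d$ [SG, proof of Lemma 1].

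The *curvature-corrected* chain of [SG] is our algorithm with $\mu=0$ and $\theta=a_2^{-2}-a_1t_*/a_2$, after moving the origin to $(1-1/\theta)o$.

**Corollary 6.** *From a $w$-warm start and with suitable step sizes, the lazy corrected chain reaches $\chi^2\le\varepsilon$ in $O(\log^3(2w/\varepsilon))$ steps. The lazy uncorrected chain does so in $O(d^{1/3}\log^3(dw/\varepsilon))$ steps. The constants depend only on $a_1,a_2$.*

The second bound matches the time scale $d^{1/3}$ of the two-coordinate diffusion limit in [SG].

*Proof.* The negative log-density of $t$ has second derivative at least $(d-3)/(1-t^2)$. The remaining angular variable is independent and uniform on $S^{d-2}$. The Brascamp–Lieb inequality and tensorisation give $C_P\le\mathsf r^2/(d-3)\le C$.

With the new origin, $\Phi$ is constant, $A\le1/a_2$, and
$$|\mathbf H|=\big|a_1\sqrt d\,(t-t_*)+1/\mathsf r\big|.$$
Thus $H\le C\sqrt p$. For $h\le c$, the far root is at distance at least $\mathsf r/2$ from $x^0$, so $\eta=0$ with $R=a_2/4$ and $O=M$. Hence $\Gamma\le Cp^2$ for the corrected chain. Take $p=C\log(2w/\varepsilon)$ and $h=c/p^2$ in Theorem 3.

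The uncorrected chain with noise variance $s_h$ has mean tangent increment $-s_hP_zo/(1+\sqrt{1-s_h})$. It is therefore our algorithm with the same $\theta$ and origin as above, and with
$$\mu(z)=\Big(\frac{1+\rho_h}{1+\sqrt{1-s_h}}-1\Big)P_zo .$$
The scalar factor is $O(h)$, so $G\le C(1+h\sqrt d)$ and $\Gamma\le C(p^2+ph^2d)$. Take $p=C\log(dw/\varepsilon)$ and $h=c\,p^{-2}d^{-1/3}$. ∎

## 8. Lower bounds

One might hope that a curvature correction removes the dependence on $K$ in general, as it does on the sphere. It cannot.

We use a theorem of Zhou and Suzuki [ZS]. Consider densities proportional to $e^{-V}$ on $\mathbb R^m$ with $I\preceq D^2V\preceq2I$ and $\nabla V(0)=0$. For large $m$, sampling this class to total variation error $1/10$ requires $\exp(c\log^{1/3}m)$ value-and-gradient queries, even from an $O(1)$-warm start. The first dimension-dependent lower bound of this kind is in [C23].

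**Proposition 7.** *Consider the $C^2$ maps $F:\mathbb R^{m+1}\to\mathbb R$ with $|D^2F|\le1$ and $1\le|DF|^2\le2$, for which $C_P\le2$ and $K\le Cm$ at $y=0$. For large $m$, any algorithm that samples all these conditioned Gaussians to total variation error $1/10$ needs $\exp(c\log^{1/3}m)$ queries to $(F,DF)$, even from an $O(1)$-warm start.*

*Proof.* Given $V$, put $U(v)=V(v)-V(0)-|v|^2/2$. With $\ell=\sqrt m$, define
$$\psi=\sqrt{\ell^2+2U},\qquad F(x_0,v)=x_0-\psi(v).\tag{14}$$
Under $\pi$, the coordinate $v$ has density proportional to $e^{-|v|^2/2-\psi^2/2}$, hence exactly to $e^{-V}$. After one query at $0$, each query to $F$ costs one query to $V$.

Since $0\preceq D^2U\preceq I$ and $U\ge0$, we have $|\nabla U|^2\le2U$. Thus $|\nabla\psi|\le1$. Moreover
$$D^2\psi=D^2U/\psi-\nabla U\nabla U^\top/\psi^3$$
is a difference of two matrices between $0$ and $I/\ell$, so $|D^2F|\le1$. The graph map is $\sqrt2$-Lipschitz and $e^{-V}$ has Poincaré constant at most one, so $C_P\le2$. Finally, $U\le|v|^2/2$ gives $p_F(0)\ge e^{-Cm}$. ∎

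The step-size condition $h\Gamma\lesssim1$ in Theorem 3 cannot be relaxed in general either.

**Proposition 8.** *Fix $p\ge4$, and let $h=h_m\to0$ with $h\sqrt m\to\infty$. There are conditioned Gaussians on hypersurfaces of $\mathbb R^{m+1}$ with $A,G\le1$, $\eta=0$ and $\Gamma\le Cp\sqrt m$, for which the stationary acceptance probability of tangent pCN with step $h$ tends to zero.*

*Proof.* We adapt the cosine example of [C21]. Use (14) with
$$U(v)=\sum_iu(v_i),\qquad u(t)=\tfrac h2\big(1-\cos(t/\sqrt h)\big),$$
and with $\ell$ large in terms of $m,h,p$. Then $|D^2F|\le\sqrt m/\ell$, so $A,G\le\sqrt m/\ell$. Also $H\le2\ell$. Lemma 3 gives $\eta=0$ for $R=\ell/(4\sqrt m)$. Hence $\Gamma\le Cp\sqrt m$.

Once $\sup|\nabla\psi|<1$, every line $x^0+N_z$ contains exactly one root, so $q_h(z,\cdot)$ is a probability density. Let $\ell\to\infty$. In graph coordinates, $\pi(dz)q_h(z,x)\sigma(dx)$ converges pointwise, hence in total variation, to $g^{\otimes m}$. Here $g$ is the joint density of $t\sim e^{-u}\varphi$, normalised, and
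$$t'=\rho_ht-(1-\rho_h)u'(t)+\sqrt{s_h}\,\xi .$$
Put $\mathcal R=\log\big(g(t',t)/g(t,t')\big)$. By (2), the limit superior of the acceptance probability is at most
$$\Big(\iint\sqrt{g(t,t')g(t',t)}\,dt\,dt'\Big)^m=\Big(1-\tfrac12\mathbb E_g(e^{\mathcal R/2}-1)^2\Big)^m.$$

The purely Gaussian terms cancel in $\mathcal R$. Expanding the rest shows that, as $h\to0$, $\mathcal R/h$ converges in law to
$$\tfrac12\big[\cos(\vartheta+\xi)-\cos\vartheta\big]+\tfrac\xi4\big[\sin\vartheta+\sin(\vartheta+\xi)\big],$$
with $\vartheta$ uniform on the circle and independent of $\xi$. This variable is not almost surely zero. By Fatou's lemma, the bound above is at most $e^{-cmh^2}$, which tends to zero. Choose $\ell=\ell_m$ sufficiently large. ∎

These bounds leave open whether the linear dependence on $K$ in Theorem 1 is optimal for tangent pCN.

## References

- [BT] V. Bally, D. Talay. The law of the Euler scheme for stochastic differential equations I. *Probab. Theory Related Fields* 104 (1996).
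- [C21] S. Chewi, C. Lu, K. Ahn, X. Cheng, T. Le Gouic, P. Rigollet. Optimal dimension dependence of the Metropolis-adjusted Langevin algorithm. *COLT* (2021).
- [C23] S. Chewi, J. de Dios Pont, J. Li, C. Lu, S. Narayanan. Query lower bounds for log-concave sampling. arXiv:2304.02599.
- [Cr] A. B. Cruzeiro. Équations différentielles sur l'espace de Wiener et formules de Cameron–Martin non-linéaires. *J. Funct. Anal.* 54 (1983).
- [CRSW] S. Cotter, G. Roberts, A. Stuart, D. White. MCMC methods for functions. *Statist. Sci.* 28 (2013).
- [G] T. Grafke. Sampling conditioned diffusions via pathspace projected Monte Carlo. arXiv:2506.15743.
- [GBM] Y. Guan, K. Balasubramanian, S. Ma. Riemannian proximal sampler for high-accuracy sampling on manifolds. arXiv:2502.07265.
- [Gri] A. Grigor'yan. *Heat Kernel and Analysis on Manifolds*. AMS, 2009.
- [GTB] M. Graham, A. Thiery, A. Beskos. Manifold Markov chain Monte Carlo methods for Bayesian inference in diffusion models. arXiv:1912.02982.
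- [HSV] M. Hairer, A. Stuart, S. Vollmer. Spectral gaps for a Metropolis–Hastings algorithm in infinite dimensions. *Ann. Appl. Probab.* 24 (2014).
- [L] M. Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. *Bull. Sci. Math.* 118 (1994).
- [LM] V. Lemaire, S. Menozzi. On some non asymptotic bounds for the Euler scheme. arXiv:1001.1347.
- [LRS] T. Lelièvre, M. Rousset, G. Stoltz. Hybrid Monte Carlo methods for sampling probability measures on submanifolds. *Numer. Math.* 143 (2019).
- [LRSS] H. C. Lie, D. Rudolf, B. Sprungk, T. J. Sullivan. Dimension-independent Markov chain Monte Carlo on the sphere. *Scand. J. Statist.* 50 (2023).
- [LZ] T. Lyons, W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988).
- [Mo] S. Molchanov. Diffusion processes and Riemannian geometry. *Russian Math. Surveys* 30 (1975).
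- [N] D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.
- [RW] M. Röckner, F.-Y. Wang. Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* 185 (2001).
- [SG] N. Shkeir, T. Grafke. Optimal scaling and curvature correction for constrained MCMC on spheres. arXiv:2610.17946.
- [TBPY] R. Tang, A. Bhattacharya, D. Pati, Y. Yang. Robust Bayesian inference on Riemannian submanifold. arXiv:2310.18047.
- [WSC] K. Wu, S. Schmidler, Y. Chen. Minimax mixing time of the Metropolis-adjusted Langevin algorithm for log-concave sampling. *JMLR* 23 (2022).
- [ZHG] E. Zappa, M. Holmes-Cerfon, J. Goodman. Monte Carlo on manifolds: sampling densities and integrating functions. *Comm. Pure Appl. Math.* 71 (2018).
- [ZS] H. Zhou, T. Suzuki. Towards the query complexity of sampling under strong log-concavity and log-Sobolev inequalities. arXiv:2611.05813.
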